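\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\mR{\mathbb{R}}
\def\mP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\sB{\mathsf{B}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\am}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{From superdiffusion to diffusion for a passive tracer in an active bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an asymmetric passive tracer of small mobility $\eps$, fully coupled to infinitely many run-and-tumble particles on the line. Granek, Kafri and Tailleur predicted by an adiabatic expansion that the variance of its position grows like $t^{3/2}$, and observed that the expansion breaks down at times of order $\eps^{-2}$. Starting the bath from its travelling wave, we prove a functional central limit theorem that holds before, at and beyond this threshold. For $1\ll t\ll\eps^{-2}$ the limit is a fractional Brownian motion of Hurst index $3/4$, with the predicted constant. At times of order $\eps^{-2}$ it is an explicit Gaussian process in which the feedback on the bath survives. For $\eps^{-2}\ll t\le\eps^{-2-\delta}$ it is a Brownian motion whose diffusion coefficient is of order $\eps$ and does not depend on the density of the bath. The proof is based on the Poisson equation for the linearized dynamics of the bath.
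\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a slow tracer $X_t\in\mR$ and infinitely many fast particles $x_i(t)\in\mR$ that evolve according to
\begin{equation}\label{sys}
\left\{\begin{aligned}
\dot x_i&=\sigma_i+f(x_i-X),\qquad i\in\mathbb N,\\
\dot X&=-\eps\sum_i f(x_i-X),\qquad X_0=0.
\end{aligned}\right.
\end{equation}
The orientations $\sigma_i\in\{-1,1\}$ flip independently at rate $1/2$. The force $f=-V'$ comes from a compactly supported potential $V$, which describes the shape of the tracer, and $0<\eps\ll1$ is the mobility of the tracer. The units are such that a free particle has speed $1$ and diffusion coefficient $1$. System \eqref{sys} is a basic model for a passive body in a suspension of swimming bacteria confined to a narrow channel. Such bodies show enhanced diffusion \cite{WL}, and asymmetric ones rectify the motion of the swimmers and are set in motion \cite{AD,DL}.

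The rectification is measured by the number
\begin{equation}\label{lam}
\lambda:=\exp\int_\mR\frac{f(y)}{1-f(y)^2}\,\dif y,
\end{equation}
which equals $1$ for an even potential and differs from $1$ for a generic one. Around a tracer held fixed, the steady state of the bath \cite{KHL} has density $\rho$ on the left and $\lambda\rho$ on the right, and exerts the mean force $\rho(1-\lambda)$. Granek, Kafri and Tailleur \cite{GKT} found that the force correlations in this state decay only like $t^{-1/2}$. From an adiabatic expansion, supported by simulations, they concluded that a free asymmetric tracer is superdiffusive:
\begin{equation}\label{pred}
\operatorname{Var}(X_t)\approx\frac{8\rho(1-\lambda)^2}{3\sqrt\pi\,(1+\lambda)}\,\eps^2t^{3/2}.
\end{equation}
This is \cite[(2), (19)]{GKT} in our notation. They also pointed out that their description requires $t\ll\eps^{-2}$, because at later times the tracer outruns the relaxation of the bath. Two questions remain. Is \eqref{pred} true for the coupled system? What replaces it when the adiabatic approximation fails?

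To our knowledge, neither question has been answered. Reduced equations for probes in active media have been derived by formal expansions \cite{Ma,PM}, and the dependence of the mean force on the speed of a probe is studied in \cite{WCR}. If the tracer is held fixed, the particles are independent and the integrated force is an additive functional of a Poisson system. For such systems the variance $t^{3/2}$ and the fractional Brownian limit are classical \cite{CG,BGT}. A walker driven by independent particles, on which it does not act, is treated in \cite{HH}. For Brownian particles that interact with a moving boundary, see the hydrodynamic limit in \cite{Ba} and the equilibrium fluctuations in \cite{DT}. These results do not apply to \eqref{sys}. There the tracer correlates all the particles, no invariant law of the coupled process is known, and the bath has no spectral gap.

We answer both questions for a bath that starts from its travelling wave. In {\bf Theorem \ref{main1}} we show that the tracer moves with a velocity $u\approx\eps\rho(1-\lambda)$. In {\bf Theorem \ref{main2}} we identify its fluctuations on all time scales $1\ll t\le\eps^{-2-\delta}$, for some $\delta>0$. Informally,
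$$
X_t\approx ut+(\rho u)^{-1/2}Z(u^2t),
$$
where $Z$ is an explicit Gaussian process that depends only on $\lambda$. At small times $Z$ is a fractional Brownian motion, which proves \eqref{pred}. At large times it is a Brownian motion. Thus the superdiffusion stops at $t\asymp\eps^{-2}$, and gives way to $\operatorname{Var}(X_t)\approx2(1-\lambda)\eps t$.

Our main tool is the Poisson equation. Its use for writing a time integral as a martingale plus remainders is classical \cite{KV,PV}. In \cite{RXY}, It\^o's formula for time-dependent correctors gives moment bounds and normal deviations when the fast component is infinite-dimensional, and we use this technique for the same two purposes. Here the centred Poisson equation is singular as $\eps\to0$, and the feedback of the tracer is not a small perturbation. We therefore build the linearized feedback into the operator and solve the equation with a complex spectral parameter ({\bf Theorem \ref{PP}}). A contour integral then gives a corrector that removes all terms linear in the fluctuations. One quadratic term remains, and its naive bound is as large as the fluctuations themselves. We gain a power of $t$ by averaging it over time blocks, as in Khasminskii's method \cite{Kh}.

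Section 2 contains the assumptions and the results. The Poisson equation is solved in Section 3. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5, and the Appendix contains two elementary lemmas.

\medskip
{\bf Notations:} A function $\phi(y,\sigma)$ on $\mR\times\{-1,1\}$ is written as $\phi=\bar\phi(y)+\sigma\phi^\circ(y)$, and $\p\phi$ is its derivative in $y$. Functions of $y$ and subsets of $\mR$ are identified with their $\sigma$-independent extensions. We write $\mu(\phi)$ for the integral of $\phi$ against a measure $\mu$, and $\|\cdot\|_\nu$ for the $L^\nu$-norm in $y$. For $\nu\in\{1,2,\infty\}$, $\am{\phi}_\nu$ is the $\ell^\nu(\mathbb Z)$-norm of the sequence $n\mapsto\sup_{y\in[n,n+1],\sigma}|\phi(y,\sigma)|$. Finally, $g:=-f$.

\section{Statement of the main results}

\subsection{Assumptions and preliminaries}

We fix a density $\rho>0$ and make two assumptions.

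\medskip
\noindent{\bf (A1):} $V$ is smooth and supported in $(-a,a)$, and $\sup|f|<1$.

\medskip
\noindent{\bf (A2):} The number $\lambda$ in \eqref{lam} satisfies $\lambda<1$.

\medskip
The bound in {\bf (A1)} allows the particles to cross the tracer. Reflection replaces $\lambda$ by $1/\lambda$, so {\bf (A2)} only excludes $\lambda=1$.

Suppose that the tracer moves with a small constant velocity $u\ge0$, and put $w:=f-u$. In its frame, one particle has the generator
\begin{equation}\label{L}
L\phi=(\sigma+w)\p\phi-\sigma\phi^\circ .
\end{equation}
Let $j$ solve $(1-w^2)j'=wj+u\rho$ with $j(-a)=\rho$. Let $m$ be the measure on $\mR\times\{-1,1\}$ with densities
$$
m_\sigma(y):=\frac{j(y)-\sigma u\rho}{2(1+\sigma w(y))}.
$$

\begin{proposition}\label{wave}
For small $u\ge0$ the measure $m$ is invariant for $L$. Uniformly in $u$, the densities $m_\sigma$ are bounded above and away from zero, and $\|m_\sigma'\|_1$ is bounded. We have $m_\sigma=\rho/2$ for $y\le-a$, and
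\begin{equation}\label{tail}
m_\sigma(y)=\tfrac\rho2-\big(\tfrac\rho2(1-\lambda)+O(u)\big)e^{-u(y-a)/(1-u^2)},\qquad y\ge a.
\end{equation}
For small $\eps$, the equation $u=\eps\,m(g)$ has a unique small solution, and
\begin{equation}\label{u}
u=\eps\rho(1-\lambda)+O(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
We have $(\sigma+w)m_\sigma=(\sigma j-u\rho)/2$ and $m_+-m_-=-j'$. Hence $((\sigma+w)m_\sigma)'=(m_{-\sigma}-m_\sigma)/2$, which is the invariance. Put
$$
\ell(y):=\exp\int_{-a}^y\frac{f}{1-f^2}.
$$
On $[-a,a]$ the function $j$ is smooth in $u$, and $j=\rho\ell$ when $u=0$. Outside this interval, $(1-u^2)j'=-u(j-\rho)$. This gives the statements on $m_\sigma$. For $u=0$ we have $m(g)=-\rho\int\ell'=\rho(1-\lambda)$, and the implicit function theorem gives \eqref{u}.
\end{proof}

From now on $u$ is this solution, and we call $m$ the travelling wave. {\bf The initial configuration $\{(x_i(0),\sigma_i(0))\}$ is a Poisson process of intensity $m$.} System \eqref{sys} is then well posed, see Lemma \ref{wp}.

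We next define the limit process. Let $R$ and $J$ be the functions on $(0,\infty)$ with Laplace transforms
\begin{equation}\label{RJ}
\widehat R(\zeta)=\frac{1+(1+\lambda)\varkappa}{\varkappa\,(1+3\varkappa+(1+\lambda)\varkappa^2)},\qquad
\widehat J(\zeta)=\frac{1}{\varkappa\,(1+3\varkappa+(1+\lambda)\varkappa^2)},
\end{equation}
where $\varkappa=(\sqrt{1+4\zeta}-1)/2$. Let $Z$ be the continuous centred Gaussian process with covariance
\begin{equation}\label{Sig}
\Sigma(t,r):=\int_0^{t\wedge r}\big[R(t-s)J(r-s)+R(r-s)J(t-s)\big]\dif s.
\end{equation}
That $\Sigma$ is a covariance follows from Lemma \ref{cov}, and the continuity of $Z$ follows from Lemma \ref{ker}.

\subsection{Main results}

The first result is an averaging principle on long time intervals.

\begin{theorem}[Averaging]\label{main1}
There are absolute constants $\delta_0\in(0,1)$ and $n_0$ with the following property. Assume {\bf (A1)} and {\bf (A2)}, and let $\delta\in(0,\delta_0]$ and $q\ge1$. For all large $T$ and all $\eps>0$ with $\eps^2T\le T^\delta$,
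$$
\mP\Big(\sup_{t\le T}|X_t-ut|>\eps\,T^{3/4+n_0\delta}\Big)\le T^{-q}.
$$
\end{theorem}

The second result describes the fluctuations. The condition $\eps^2T\le T^{\delta_0}$ allows $T$ to be as large as $\eps^{-2/(1-\delta_0)}$.

\begin{theorem}[Normal deviations]\label{main2}
Assume {\bf (A1)} and {\bf (A2)}. Let $\eps\to0$ and $T\to\infty$ in such a way that $\eps^2T\le T^{\delta_0}$. Then the following convergences hold in law in $C([0,1])$.

\smallskip\noindent
(i) If $\eps^2T\to0$, then
$$
\frac{X_{Tt}-uTt}{\eps\,T^{3/4}}\Longrightarrow\Big(\frac{8\rho(1-\lambda)^2}{3\sqrt\pi\,(1+\lambda)}\Big)^{1/2}B^{3/4}_t,
$$
where $B^{3/4}$ is a standard fractional Brownian motion of Hurst index $3/4$.

\smallskip\noindent
(ii) If $u^2T\to H\in(0,\infty)$, then
$$
\sqrt{\rho u}\,(X_{Tt}-uTt)\Longrightarrow Z(Ht).
$$

\smallskip\noindent
(iii) If $\eps^2T\to\infty$, then
$$
\frac{X_{Tt}-uTt}{\sqrt{\eps T}}\Longrightarrow\sqrt{2(1-\lambda)}\;B_t,
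$$
where $B$ is a standard Brownian motion.

\smallskip\noindent
In each case, all moments converge for every fixed $t\in[0,1]$.
\end{theorem}

\begin{remark}\rm
(i) Part (i) proves \eqref{pred} in the whole range $1\ll t\ll\eps^{-2}$ proposed in \cite{GKT}. That paper expands around the steady state of a fixed tracer, which is $m$ with $u=0$. The two intensities differ by $O(\eps(1+|y|))$, so the two Poisson laws on $[-4T,4T]$ are at total variation distance $O(\eps T^{3/2})$. No other particle reaches the tracer before time $T$ as long as $|X|\le T$. Hence the convergence in law in (i) also holds from that initial state when $T\ll\eps^{-2/3}$.

\smallskip
(ii) In part (iii) the diffusion coefficient is $\eps(1-\lambda)$. It is of order $\eps$, whereas a force with integrable correlations would give order $\eps^2$. It does not depend on $\rho$, and it depends on the shape of the tracer only through $\lambda$.

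\smallskip
(iii) Theorem \ref{main2} concerns the joint limit $\eps\to0$, $T\to\infty$. We do not treat the limit $t\to\infty$ at fixed $\eps$, nor the case $\lambda=1$.
\end{remark}

\section{Poisson equation for the linearized bath}

In Sections 3--5 we fix $\delta\in(0,\delta_0]$, take $T$ large, and assume that
$$
\eps^2T\le\Lambda:=T^\delta .
$$
We write $x\lesssim y$ if $x\le Cy$. The constants $c,C>0$, and those in $O(\cdot)$, may depend on $V$, $\rho$, $\delta$ and a moment exponent $p$, but not on $\eps$ or $T$. We write $x\prec y$ if $x\lesssim\Lambda^ny$ for an {\it absolute} constant $n$. For instance, $\log T\prec1$ and $\eps\prec T^{-1/2}$. Only finitely many exponents $n$ occur below, and we choose $\delta_0$ so small that $\Lambda^n\le T^{1/400}$ for each of them. A quantity is {\it negligible} if it is $O(T^Ce^{-c\Lambda})$.

Define
$$
\eta_t:=\sum_i\delta_{(x_i(t)-X_t,\,\sigma_i(t))},\qquad\xi_t:=\eta_t-m,\qquad N_t:=\xi_t(g),\qquad S_t:=\int_0^tN_s\,\dif s .
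$$
Since $u=\eps m(g)$, we have $X_t-ut=\eps S_t$. Relative to the tracer, a particle has velocity $\sigma+w-\eps N_t$. Let $\phi_t$ be a $C^1$ test function that decays exponentially in $y$ together with its derivatives. It\^o's formula and $m(L\phi)=0$ give
\begin{equation}\label{ito}
\dif\xi_t(\phi_t)=\xi_t\big((\p_t+\cA)\phi_t\big)\dif t-\eps N_t\,\xi_t(\p\phi_t)\,\dif t+\dif M_t(\phi_t),
\end{equation}
where
$$
\cA\phi:=L\phi-\eps\,m(\p\phi)\,g .
$$
Here $M$ is the compensated sum over the flips. Its jumps are at most $2\|\phi_t^\circ\|_\infty$, and its predictable bracket has derivative $2\eta_t((\phi_t^\circ)^2)$. The rank-one part of $\cA$ is the linearized feedback of the tracer.

We solve the Poisson equation
\begin{equation}\label{pois}
(z-\cA)\psi=h
\end{equation}
for $z$ in a truncated wedge. With a small constant $c_0>0$, put
$$
\cD:=\{z\in\mathbb C:\ \Re z\ge T^{-1}-|\Im z|/\Lambda\},\qquad\cD_0:=\cD\cap\{\Re z\le c_0,\ |\Im z|\le c_0\}.
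$$
For $z\in\cD$ let
$$
k:=|z|^{1/2}+u,\qquad\kappa:=\tfrac12\big(\sqrt{u^2+4z}-u\big),
$$
so that $z=\kappa(u+\kappa)$. On $\cD$ we have $|\arg z|\le3\pi/4$ and $|z|\ge1/(2T)$. Hence
\begin{equation}\label{k}
\eps\lesssim k,\qquad T^{-1/2}\lesssim k,\qquad|z|\le k^2\lesssim\Lambda|z| .
\end{equation}
We also put
$$
\chi(z):=\frac{1-\lambda}{u+(1+\lambda)\kappa},\qquad D(z):=1+\frac{u\kappa\chi(z)}{u+\kappa}=\frac{u^2+3u\kappa+(1+\lambda)\kappa^2}{(u+\kappa)(u+(1+\lambda)\kappa)} .
$$
A function $h\in C^1(\mR)$ is called {\it local} if it is supported in an interval of length $2a+2$ and $|h|+|h'|\lesssim1$. The interval may lie anywhere. In particular, $g$ is local.

\begin{theorem}\label{PP}
For $z\in\cD_0$ and $h\in C^1_c(\mR)$, equation \eqref{pois} has a solution $\psi=\psi^h_z$ which is linear in $h$, analytic in $z$, and exponentially decaying in $y$ together with two derivatives. It satisfies
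\begin{equation}\label{p1}
\am{\psi}_2\prec k^{-2}\|h\|_2,\qquad\am{\psi^\circ}_2\prec k^{-1}\|h\|_2 .
\end{equation}
If $h$ is local, then for $\nu\in\{1,2,\infty\}$,
\begin{equation}\label{p2}
k\am{\psi}_\nu+\am{\psi^\circ}_\nu+\am{\p\bar\psi}_\nu\prec k^{-1/\nu},\qquad\am{\p^2\bar\psi}_1+\am{\p\psi^\circ}_1\prec1 .
\end{equation}
Moreover, $(z-L)\psi^g_z=g/D_\eps(z)$ for an analytic function $D_\eps$ with $|D_\eps|\gtrsim1$, and
\begin{equation}\label{p3}
D_\eps=D+O(\eps),\qquad D_\eps\,m(g\psi^g_z)=\rho(1-\lambda)\chi+O(1).
\end{equation}
\end{theorem}

\subsection{The spatial exponents}

The decay rates of the solution outside $[-a,a]$ will be
$$
\kappa_\pm:=\frac{\sqrt{u^2+4z(1+z)}\mp u(1+2z)}{2(1-u^2)} .
$$

\begin{lemma}\label{exp}
For $z\in\cD$ and $\theta\in[1,2]$,
$$
|\kappa|\lesssim k,\qquad\Re(u+\theta\kappa)\gtrsim k,\qquad\Re\kappa\gtrsim k/\Lambda,\qquad|D|\gtrsim1 .
$$
For $z\in\cD_0$ we have $\kappa_+=\kappa+O(k^3)$, $\kappa_-=\kappa+u+O(k^3)$ and $\Re\kappa_\pm\gtrsim k/\Lambda$.
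\end{lemma}

\begin{proof}
Since $|\arg z|\le3\pi/4$, both the modulus and the real part of $\sqrt{u^2+4z}$ are comparable to $k$. This gives the first two bounds. It also gives $\Re\kappa\gtrsim k$ when $|z|\ge C_1u^2$ with $C_1$ large.

Let $|z|\le C_1u^2$, so that $k\asymp u$. Write $\kappa=x+iv$, where $0<2x+u\lesssim u$. Then $\Re z=x(x+u)-v^2$ and $\Im z=v(2x+u)$. As $z\in\cD$ and $u^2\lesssim\Lambda/T$,
$$
x(x+u)\ge\frac1T-\frac{|v|(2x+u)}{\Lambda}+v^2\ge\frac1T-\frac{Cu^2}{\Lambda^2}\ge\frac1{2T}.
$$
Thus $x\gtrsim1/(uT)\gtrsim u/\Lambda$.

The numerator of $D$ is a polynomial in $\kappa$ whose two roots are fixed negative multiples of $u$. Since $\Re\kappa\ge0$, its modulus is $\gtrsim(u+|\kappa|)^2$. The denominator is $O((u+|\kappa|)^2)$, so $|D|\gtrsim1$.

The expansions of $\kappa_\pm$ follow from $\sqrt{u^2+4z+4z^2}=\sqrt{u^2+4z}+O(k^3)$. The error $O(k^3)$ does not affect the lower bounds on the real parts. In the first case this is because $c_0$ is small, and in the second because $u^2\Lambda\to0$.
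\end{proof}

\subsection{Proof of Theorem \ref{PP}}

\begin{proof}[Proof of Theorem \ref{PP}]
We proceed in three steps.

\medskip\noindent{\bf Step 1.} We first solve $(z-L)\phi=h$. By \eqref{L}, this is the system
\begin{equation}\label{ode}
\begin{aligned}
(1-w^2)\,\p\bar\phi&=(1+z)\phi^\circ-w(z\bar\phi-h),\\
(1-w^2)\,\p\phi^\circ&=z\bar\phi-h-w(1+z)\phi^\circ .
\end{aligned}
\end{equation}
For $h=0$ and $w=-u$, it has the solutions $e^{\mu y}\big(1,\mu/(1+z+u\mu)\big)$, where $\mu^2=(z+u\mu)(1+z+u\mu)$. The two roots are $\mu=\kappa_-$ and $\mu=-\kappa_+$. Let $\alpha$ be the homogeneous solution that is proportional to the first of these on $(-\infty,-a]$, with $\bar\alpha(-a)=1$. Let $\omega$ be the one that is proportional to the second on $[a,\infty)$, with $\bar\omega(a)=1$.

On $[-a,a]$, write the homogeneous system for the pair $(\bar\phi,\phi^\circ/k)$. Its matrix is $\operatorname{diag}(0,-f/(1-f^2))+O(k)$. By Gronwall's inequality, on this interval,
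\begin{equation}\label{jost}
\bar\alpha,\ \bar\omega=1+O(k),\qquad\alpha^\circ=\frac{u+\kappa}{\ell}+O(k^2),\qquad\omega^\circ=-\frac{\lambda\kappa}{\ell}+O(k^2).
\end{equation}
By Lemma \ref{exp}, the Wronskian $W:=\bar\omega\alpha^\circ-\bar\alpha\omega^\circ$ therefore satisfies
\begin{equation}\label{W}
W=\frac{u+(1+\lambda)\kappa}{\ell}\,(1+O(k))\qquad\text{on }[-a,a].
\end{equation}
Outside this interval, $W'=(\kappa_--\kappa_+)W$.

On each outer half-line, $\alpha$ and $\omega$ are combinations of the two exponential solutions, normalized at the endpoint. The coefficients are $O(1)$, by \eqref{jost} and $|\kappa_++\kappa_-|\gtrsim k$. Consequently, on all of $\mR$,
$$
|\bar\alpha|+\frac{|\alpha^\circ|}k\lesssim|e^{\kappa_-y}|,\qquad|\bar\omega|+\frac{|\omega^\circ|}k\lesssim|e^{-\kappa_+y}|,\qquad|W|\gtrsim k\,|e^{(\kappa_--\kappa_+)y}| .
$$
Variation of constants gives the solution
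\begin{equation}\label{green}
\phi^h(y)=\omega(y)\int_{-\infty}^y\frac{(\bar\alpha+w\alpha^\circ)h}{(1-w^2)W}\,\dif x+\alpha(y)\int_y^\infty\frac{(\bar\omega+w\omega^\circ)h}{(1-w^2)W}\,\dif x ,
\end{equation}
which is analytic in $z$. Put $e_z(y):=e^{-ck|y|/\Lambda}$ and $\Theta:=e_z*|h|$. The bounds above give the first line below for $\phi=\phi^h$. The other two lines follow from \eqref{ode} and its derivative, because $|w|=u\le k$ outside $[-a,a]$:
\begin{equation}\label{ptw}
\begin{aligned}
k|\bar\phi|+|\phi^\circ|&\lesssim\Theta,\\
|\p\bar\phi|&\lesssim\Theta+|h|,\\
|\p^2\bar\phi|+|\p\phi^\circ|&\lesssim(k+1_{[-a,a]})\Theta+|h|+|h'| .
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 2.} We compute the solution for $h=g$. Note that $\int g\ell/(1-f^2)=1-\lambda$. By \eqref{jost}--\eqref{ptw},
$$
\phi^g=\chi+O(1),\qquad\p\phi^g=O(1)\qquad\text{on }[-a,a].
$$
Since $|\chi|\lesssim1/k\lesssim1/\eps$ and $m(g)=\rho(1-\lambda)+O(\eps)$, we obtain
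\begin{equation}\label{mg}
m(g\phi^g)=\rho(1-\lambda)\chi+O(1).
\end{equation}
Next,
$$
m(\p\phi^g)=\sum_\sigma\int_\mR\big(m_\sigma-\tfrac\rho2\big)\,\p\phi^g(y,\sigma)\,\dif y .
$$
The half-line $y\le-a$ contributes $0$, and $[-a,a]$ contributes $O(1)$. For $y\ge a$ we have $\phi^g=(\chi+O(1))e^{-\kappa_+(y-a)}$. By \eqref{tail} and Lemma \ref{exp},
$$
m(\p\phi^g)=\rho(1-\lambda)\,\frac{\kappa\chi}{u+\kappa}+O(1).
$$
Put $D_\eps:=1+\eps\,m(\p\phi^g)$. Then \eqref{u} gives $D_\eps=D+O(\eps)$, and so $|D_\eps|\gtrsim1$.

\medskip\noindent{\bf Step 3.} We add the feedback. The function
$$
\psi^h_z:=\phi^h-\frac{\eps\,m(\p\phi^h)}{D_\eps}\,\phi^g
$$
solves \eqref{pois}. In particular $\psi^g_z=\phi^g/D_\eps$, and \eqref{p3} follows from \eqref{mg}. Integrating by parts and using \eqref{k},
$$
\eps|m(\p\phi^h)|\lesssim\eps\|\phi^h\|_\infty\lesssim\|e_z*|h|\|_\infty .
$$
Hence $\psi^h_z$ satisfies \eqref{ptw} with $\Theta$ replaced by
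$$
\Theta':=e_z*|h|+\|e_z*|h|\|_\infty\,e_z .
$$
The values of $\Theta'$ on any unit interval are comparable, and $\|e_z\|_\nu\prec k^{-1/\nu}$. By Young's inequality, $\am{\Theta'}_2\prec k^{-1}\|h\|_2$. For local $h$ we also have $\am{\Theta'}_\nu\prec k^{-1/\nu}$. This proves \eqref{p1} and \eqref{p2}.
\end{proof}

\subsection{The time-dependent corrector}

Let $\cC:=\{T^{-1}+iv-|v|/\Lambda:\ |v|\le c_0\}$ be the left boundary of $\cD_0$, oriented upwards. For a function $F$ that is analytic on $\cD_0$, define
$$
\cI[F](t):=\frac1{2\pi i}\int_\cC e^{zt}E(z)F(z)\,\dif z,\qquad E(z):=e^{\Lambda(z^2-z)},\qquad0\le t\le T .
$$
The factor $E$ removes the high frequencies, at the cost of averaging over times of order $\Lambda$. On the boundary of $\cD$, and for $0\le t\le T$,
\begin{equation}\label{ez}
|E(z)|\lesssim e^{-\Lambda v^2/2},\qquad|e^{zt}|\lesssim e^{-|v|t/\Lambda},\qquad|z|\asymp|v|+T^{-1}.
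\end{equation}

\begin{lemma}\label{inv}
(i) $|\cI[F](0)|\lesssim e^{-c\Lambda}\sup_{\cD_0}|F|$.

\noindent(ii) If $|F|\prec k^{-\beta}$ on $\cC$ with $\beta\in[0,2]$, then $|\cI[F](t)|\prec(1+t)^{\beta/2-1}$.

\noindent(iii) There is a probability density $\vartheta$ supported in $[0,2\Lambda]$ such that $\cI[1]-\vartheta$ is negligible, uniformly on $[0,T]$.

\noindent Parts (i) and (ii) also hold when $F$ takes values in functions and $|\cdot|$ is one of the norms $\am{\cdot}_\nu$.
\end{lemma}

\begin{proof}
On the other three sides of $\cD_0$ we have $|E|\le e^{-c\Lambda}$, so Cauchy's theorem gives (i). Part (ii) follows from \eqref{ez} and $k^2\ge|z|$. For (iii), extend $\cC$ to the whole boundary of $\cD$, which changes $\cI[1]$ by a negligible amount. Moving the contour to the imaginary axis gives the normal density with mean $\Lambda$ and variance $2\Lambda$. We take for $\vartheta$ this density conditioned on $[0,2\Lambda]$.
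\end{proof}

The corrector is $\Phi^h_t:=\cI[\psi^h_\cdot](t)$. It is real for real $h$, and by \eqref{pois},
\begin{equation}\label{back}
(\p_t-\cA)\Phi^h_t=\cI[1](t)\,h .
\end{equation}
By Theorem \ref{PP} and Lemma \ref{inv}, $\am{\Phi^h_0}_1$ is negligible for local $h$. Moreover,
\begin{equation}\label{F1}
\am{\Phi^h_t}_2\prec\|h\|_2,\qquad\am{(\Phi^h_t)^\circ}_2\prec(1+t)^{-1/2}\|h\|_2,
\end{equation}
and $\Phi_t:=\Phi^g_t$ satisfies
\begin{equation}\label{F2}
\begin{gathered}
\am{\Phi_t}_2\prec(1+t)^{-1/4},\qquad\am{\Phi_t^\circ}_2\prec(1+t)^{-3/4},\qquad\|\Phi_t\|_\infty\prec(1+t)^{-1/2},\\
\|\Phi_t^\circ\|_\infty+\|\p\Phi_t^\circ\|_1\prec(1+t)^{-1}.
\end{gathered}
\end{equation}
We set $\Phi^h_t:=0$ for $t<0$, and $\Psi_t:=\int_0^t\Phi_s\,\dif s$.

\section{The averaging principle}

\subsection{Fluctuation estimates}

Put $K:=T^{1/100}$ and $b:=T^{1/5}$, and define the stopping time
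$$
\tau:=T\wedge\inf\big\{t\ge0:\ |N_t|\ge K\ \text{ or }\ |S_t-S_{(t-b)_+}|\ge Kb^{3/4}\big\}.
$$
Before $\tau$ we have $|\dot X|\le1$, so every particle has speed at most $3$ relative to the tracer. Fix $p>4$. For a random variable $Y$, write
$$
|Y|_t:=\|Y1_{\{t<\tau\}}\|_{L^p(\mP)},
$$
which is non-increasing in $t$. Define
$$
\sB:=1+\sup_{t\le T}\ \sup_I\ |I|^{-1/2}\,|\xi_t(I)|_t ,
$$
where $I$ runs over all intervals with $1\le|I|\le\sqrt T$. This number is finite, because the particles in $I$ at a time $t<\tau$ started within distance $3T$ of $I$.

For a deterministic family $\phi=(\phi_s)_{0\le s\le T}$, put
$$
\cG(\phi):=\xi_0(\phi_0)+\int_0^\tau\dif M_s(\phi_s).
$$
Reveal the initial points from left to right, and then run the dynamics. This makes $\cG(\phi)$ the terminal value of a martingale. Its jumps are bounded by $\|\phi_0\|_\infty+2\sup_s\|\phi_s^\circ\|_\infty$, and its total predictable bracket is
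\begin{equation}\label{br}
\langle\cG(\phi)\rangle=m(\phi_0^2)+2\int_0^\tau\eta_s\big((\phi_s^\circ)^2\big)\dif s .
\end{equation}
We use the Burkholder--Rosenthal inequality \cite{Bu} in its continuous-time form. It says that a martingale started from $0$, with terminal value $\cG$ and jumps bounded by $\gamma$, satisfies
\begin{equation}\label{ros}
\|\cG\|_{L^p}\le C_p\big(\|\langle\cG\rangle\|_{L^{p/2}}^{1/2}+\gamma\big).
\end{equation}

\begin{lemma}\label{test}
Let $t\le T$.

\noindent(i) $\big|\eta_t(|\phi|)\big|_t+|\xi_t(\phi)|_t\lesssim\sB\am{\phi}_1$.

\noindent(ii) If $\phi\in C^1(\mR)$ and $1\le l\le\sqrt T$, then $|\xi_t(\phi)|_t\lesssim\sB\,(l^{-1/2}\|\phi\|_1+l^{1/2}\|\phi'\|_1)$.

\noindent(iii) $\|\cG(\phi)\|_{L^p}\lesssim\am{\phi_0}_2+\big(\sB\int_0^T\am{\phi_s^\circ}_2^2\,\dif s\big)^{1/2}+\sup_s\|\phi^\circ_s\|_\infty$.
\end{lemma}

\begin{proof}
For $|I|\le1$ we have $|\eta_t(I)|_t\lesssim\sB$, which gives (i). For $I=[y_0,y_0+l)$,
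$$
\xi_t(\phi1_I)=\phi(y_0)\xi_t(I)+\int_I\phi'(y)\,\xi_t\big((y,y_0+l)\big)\dif y,
$$
and $|\phi(y_0)|\le l^{-1}\int_I|\phi|+\int_I|\phi'|$. Summing over a partition of $\mR$ gives (ii). Part (iii) follows from \eqref{br}, \eqref{ros} and (i).
\end{proof}

Let $h$ be local. We apply \eqref{ito} to $s\mapsto\Phi^h_{t-s}$ and use \eqref{back}. On $\{t<\tau\}$ this gives
\begin{equation}\label{rep}
\int_0^t\vartheta(t-s)\,\xi_s(h)\,\dif s=\cG(\Phi^h_{t-\cdot})-Q^h_t+\mathcal E^h_t,
\end{equation}
where
$$
Q^h_t:=\eps\int_0^tN_s\,\xi_s(\p\Phi^h_{t-s})\,\dif s .
$$
The error $\mathcal E^h_t$ consists of $-\xi_t(\Phi^h_0)$ and the effect of replacing $\cI[1]$ by $\vartheta$. By Lemma \ref{test} (i), $|\mathcal E^h_t|_t/\sB$ is negligible.

The next lemma is the central estimate. The point is that its exponent is smaller than $-1/4$.

\begin{lemma}[Quadratic term]\label{quad}
For local $h$ and $t\le T$ we have $|Q^h_t|_t\prec\sB\,T^{-29/100}$.
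\end{lemma}

\begin{proof}
For $z\in\cC$, put $\psi=\psi^h_z$ and $Y_s:=\xi_s(\p\psi)$. Then
$$
Q^h_t=\frac\eps{2\pi i}\int_\cC E(z)\,U(z)\,\dif z,\qquad U(z):=\int_0^te^{z(t-s)}N_sY_s\,\dif s .
$$
Split $\p\psi=\p\bar\psi+\sigma\p\psi^\circ$. We apply Lemma \ref{test} (ii) with $l\asymp1/k$ to the first part, and Lemma \ref{test} (i) to the second. By \eqref{p2},
\begin{equation}\label{Y1}
|Y_s|_s\prec\sB k^{-1/2},\qquad|\xi_s(\sigma\p\psi^\circ)|_s\prec\sB .
\end{equation}
The function $\p\bar\psi$ does not depend on $\sigma$. Hence, before $\tau$, the time derivative of $\eta_s(\p\bar\psi)$ is bounded by $3\eta_s(|\p^2\bar\psi|)$. Together with \eqref{p2} and the second bound in \eqref{Y1}, this gives
\begin{equation}\label{Y2}
|Y_s-Y_r|_s\prec\sB\,b,\qquad r\le s\le r+b .
\end{equation}
Note also that $\int_0^T|e^{zs}|\dif s\prec k^{-2}$, by \eqref{k} and \eqref{ez}.

Suppose first that $|z|b\le1$. Starting from $t$, cut $[0,t]$ into blocks $[r,r']$ with $r=(r'-b)_+$. One block contributes
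$$
e^{z(t-r)}\Big(Y_r\,(S_{r'}-S_r)+\int_r^{r'}N_s\big(e^{-z(s-r)}Y_s-Y_r\big)\dif s\Big)
$$
to $U(z)$. By the definition of $\tau$, \eqref{Y1} and \eqref{Y2}, its norm $|\cdot|_t$ is
$$
\prec|e^{z(t-r)}|\,\sB K\,\big(k^{-1/2}b^{3/4}+b^2\big).
$$
Here we used $|z|k^{-1/2}\lesssim1$. The sum of $|e^{z(t-r)}|$ over the blocks is $\prec1+k^{-2}/b\prec k^{-2}/b$. Therefore
\begin{equation}\label{U}
|U(z)|_t\prec\sB K\,\big(k^{-5/2}b^{-1/4}+k^{-2}b\big).
\end{equation}
If $|z|b>1$, then $k^{-1/2}\le b^{1/4}$, and the direct bound $|U(z)|_t\prec\sB Kk^{-5/2}$ again gives \eqref{U}.

Finally, $\int_\cC k^{-5/2}|\dif z|\lesssim T^{1/4}$ and $\int_\cC k^{-2}|\dif z|\prec1$. Thus
$$
|Q^h_t|_t\prec\eps\sB K\,(T^{1/4}b^{-1/4}+b)\prec\sB\,T^{-1/2+1/100+1/5}.\qedhere
$$
\end{proof}

We can now close the estimate on the bath.

\begin{lemma}\label{B}
$\sB\prec1$.
\end{lemma}

\begin{proof}
Let $I$ be an interval of length $l\in[1,\sqrt T]$. Choose $C^1$ functions $0\le h^-\le h^+\le1$ with bounded derivatives and the following properties. The function $h^+$ equals $1$ within distance $6\Lambda$ of $I$, the function $h^-$ vanishes within distance $6\Lambda$ of $\mR\setminus I$, and $h^+-h^-$ vanishes outside two intervals of length $O(\Lambda)$. On $\{t<\tau\}$, the bound on the speeds gives
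$$
\eta_s(h^-)\le\eta_t(I)\le\eta_s(h^+),\qquad(t-2\Lambda)_+\le s\le t .
$$
If $t\le2\Lambda$, we take $s=0$ and obtain $|\xi_t(I)|_t\prec l^{1/2}$. If $t>2\Lambda$, we average over $s$ and obtain
$$
|\xi_t(I)|\le C\Lambda+\max_\pm\Big|\int_0^t\vartheta(t-s)\,\xi_s(h^\pm)\,\dif s\Big| .
$$
Each of $h^\pm$ is a sum of $O(\Lambda l)$ local functions, so \eqref{rep} applies by linearity. By Lemma \ref{test} (iii) and \eqref{F1}, the martingale term has norm $\prec(\sB l)^{1/2}$. By Lemma \ref{quad}, the other terms have norm
$$
\prec\sB\,l\,T^{-29/100}\le\sB\,l^{1/2}T^{-1/25}.
$$
Hence $\sB\prec\sB^{1/2}+\sB T^{-1/25}$. Since $\sB$ is finite, the last term can be absorbed for large $T$.
\end{proof}

The martingale approximation of $S_t$ is the continuous process
$$
G_t:=\cG(\Psi_{t-\cdot})=\int_0^t\cG(\Phi_{r-\cdot})\,\dif r .
$$

\begin{lemma}\label{SG}
For $0\le r\le t\le T$,
\begin{gather}
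\|G_t-G_r\|_{L^p}\prec(t-r)^{3/4},\label{G1}\\
|(S_t-G_t)-(S_r-G_r)|_t\prec1+(t-r)T^{-29/100}.\label{G2}
\end{gather}
In particular, $|S_t-S_r|_t\prec1+(t-r)^{3/4}$.
\end{lemma}

\begin{proof}
Let $\phi_s=\Psi_{t-s}-\Psi_{r-s}$. By \eqref{F2},
$$
\am{\phi_0}_2+\|\phi_s^\circ\|_\infty\prec(t-r)^{3/4},\qquad\am{\phi_s^\circ}_2\prec\min\big\{(t-r)^{1/4},\,(t-r)(r-s)_+^{-3/4}\big\}.
$$
Also $\phi_s=0$ for $s>t$. Lemma \ref{test} (iii) and Lemma \ref{B} now give \eqref{G1}.

Next take $h=g$ in \eqref{rep} and integrate in time. The integral of the left-hand side over $[0,t]$ differs from $S_t$ by at most $\int_{(t-2\Lambda)_+}^t|N_s|\dif s$, which has norm $\prec1$. So \eqref{G2} follows from Lemmas \ref{quad} and \ref{B}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
Consider the event that $|N_0|<K$ and that, for all integers $i\in[0,\tau)$,
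\begin{equation}\label{good}
\begin{gathered}
\eta_i([-a-3,a+3])\le K^{1/2},\qquad|S_i-S_{(i-b)_+}|\le K^{1/2}b^{3/4},\\
|S_i|\le\Lambda^{n_0-1}T^{3/4},\qquad|S_i-G_i|\le T^{18/25}.
\end{gathered}
\end{equation}
Take $n_0$ large enough. By Lemmas \ref{test}, \ref{B} and \ref{SG}, each threshold exceeds the corresponding norm $|\cdot|_i$ by a positive power of $T$ that does not depend on $p$. Since $p$ is arbitrary, Markov's inequality and a union bound show that the event has probability at least $1-T^{-q}$ for large $T$.

On this event $\tau>0$. Let $i$ be the largest integer smaller than $\tau$. Every particle in $[-a,a]$ at time $\tau$ was in $[-a-3,a+3]$ at time $i$. Thus $|N_\tau|\lesssim K^{1/2}$, and so $|N_\tau|<K$. Also,
$$
|S_\tau-S_{(\tau-b)_+}|\le K^{1/2}b^{3/4}+2K<Kb^{3/4}.
$$
As $N$ and $S$ are continuous, it follows that $\tau=T$. Hence
$$
\sup_{t\le T}|S_t|\le\Lambda^{n_0-1}T^{3/4}+K\le T^{3/4+n_0\delta}.
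$$
Since $X_t-ut=\eps S_t$, the theorem follows.
\end{proof}

For later use, we record that $\mP(\tau<T)$ decays faster than any power of $T$.

\section{Normal deviations}

\subsection{The covariance}

If we replace $\eta_s$ by $m$ and $\tau$ by $T$ in \eqref{br}, the bracket of $G_t$ and $G_r$ becomes
$$
\Gamma(t,r):=m(\Psi_t\Psi_r)+2\int_0^{t\wedge r}m\big(\Psi^\circ_{t-s}\Psi^\circ_{r-s}\big)\dif s .
$$
This kernel is non-negative definite. Put $\beta^2:=\rho(1-\lambda)^2u^{-3}$.

\begin{lemma}\label{cov}
For $t,r\in[0,T]$ we have $\big|\Gamma(t,r)-\beta^2\Sigma(u^2t,u^2r)\big|\prec T$.
\end{lemma}

Taking $T=H/u^2$ and letting $\eps\to0$, we see that $\Sigma$ is non-negative definite on $[0,H]$ for every $H$.

\begin{proof}
Define
$$
R_\eps(t):=\int_0^t\cI[1/D_\eps](s)\,\dif s,\qquad J_\eps(t):=m(g\Psi_t).
$$
Since $(z-L)\psi^g_z=g/D_\eps$, we have $\p_t\Psi_t=L\Psi_t+R_\eps(t)g+\Phi_0$. The invariance of $m$ gives $m(\phi L\psi+\psi L\phi)=-2m(\phi^\circ\psi^\circ)$. We differentiate $m(\Psi_{t-s}\Psi_{r-s})$ in $s$, integrate over $[0,t\wedge r]$, and use $\Psi_0=0$. Up to a negligible error, this yields
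\begin{equation}\label{en}
\Gamma(t,r)=\int_0^{t\wedge r}\big[R_\eps(t-s)J_\eps(r-s)+R_\eps(r-s)J_\eps(t-s)\big]\dif s .
\end{equation}
By Lemma \ref{inv} (i), again up to negligible errors,
$$
R_\eps=\cI\big[1/(zD_\eps)\big],\qquad J_\eps=\cI\big[m(g\psi^g_z)/z\big].
$$

Now put $R_*(t):=R(u^2t)$ and $J_*(t):=\beta^2u^2J(u^2t)$. By \eqref{RJ} and $z=\kappa(u+\kappa)$, their Laplace transforms are
$$
\frac1{zD(z)}\qquad\text{and}\qquad\frac{\rho(1-\lambda)\chi(z)}{zD(z)} .
$$
These can be inverted along the boundary of $\cD$, see Lemma \ref{ker}. On $\cC$ we have $|E-1|\lesssim\Lambda|z|$. By \eqref{p3} and \eqref{k},
$$
\Big|\frac E{D_\eps}-\frac1D\Big|\prec\eps+|z|,\qquad\Big|E\,m(g\psi^g_z)-\frac{\rho(1-\lambda)\chi}D\Big|\prec1 .
$$
On the rest of the boundary of $\cD$, the two transforms are $O(|z|^{-1})$ and $O(|z|^{-3/2})$. Integrating with the help of \eqref{ez}, we get
$$
|R_\eps(t)-R_*(t)|\prec\eps+(1+t)^{-1},\qquad|J_\eps(t)-J_*(t)|\prec1 .
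$$
For $t\le1$, the first bound only uses $|R_\eps|+|R_*|\prec1$. By Lemma \ref{ker}, $|R_*|\lesssim1$ and $|J_*|\lesssim\sqrt T$ on $[0,T]$. Replacing $R_\eps,J_\eps$ by $R_*,J_*$ in \eqref{en} therefore costs $\prec\eps T^{3/2}+T\prec T$. After this replacement the integral equals $\beta^2\Sigma(u^2t,u^2r)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We use the following form of the martingale central limit theorem \cite[Chapter VIII]{JS}. Consider square integrable martingales started from $0$, whose jumps are bounded by constants that tend to $0$. If their total predictable brackets converge in probability to a constant $v$, then their terminal values converge in law to $N(0,v)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\delta=\delta_0$, and put
$$
H_T:=u^2T,\qquad A^2:=\beta^2H_T\min\{\sqrt{H_T},1\}\asymp T^{3/2}(1+H_T)^{-1/2}.
$$
Then $T^{3/4}\prec A$. By Lemma \ref{ker}, in each of the three regimes the kernel $A^{-2}\beta^2\Sigma(H_Tt,H_Tr)$ converges to a limit $\Sigma_\infty(t,r)$. We show that $S_{T\cdot}/A$ converges to the centred Gaussian process with covariance $\Sigma_\infty$.

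\medskip\noindent{\bf Step 1.} We begin with the finite-dimensional distributions of $G$. Fix numbers $c_i$, take times $t_i\in[0,T]$, and let $\phi_s:=\sum_ic_i\Psi_{t_i-s}$, a finite sum. Then $\sum_ic_iG_{t_i}=\cG(\phi)$. By \eqref{F2}, uniformly in the $t_i$,
$$
\|\phi_0\|_\infty\prec T^{1/2},\qquad\|\phi_s^\circ\|_\infty+\|\p\phi_s^\circ\|_1\prec1,\qquad\|\phi^\circ_s\|_2^2\prec T^{1/2}.
$$
So the jumps of the martingale are $\prec T^{1/2}$, which is $o(A)$. Lemma \ref{test} (ii) with $l=\sqrt T$ gives $|\xi_s((\phi_s^\circ)^2)|_s\prec T^{1/4}$. Hence
\begin{equation}\label{qv}
\Big\|\int_0^\tau\xi_s\big((\phi_s^\circ)^2\big)\dif s\Big\|_{L^p}\prec T^{5/4}.
\end{equation}
By \eqref{br}, \eqref{qv}, Lemma \ref{cov} and $\mP(\tau=T)\to1$,
$$
\langle\cG(\phi)\rangle=\beta^2\sum_{i,i'}c_ic_{i'}\Sigma(u^2t_i,u^2t_{i'})+o(A^2)
$$
in probability. The martingale central limit theorem gives the convergence of the finite-dimensional distributions of $G_{T\cdot}/A$.

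\medskip\noindent{\bf Step 2.} We prove tightness. Let $0\le r\le t\le T$ and $x:=(t-r)/T$, and take $\phi_s=\Psi_{t-s}-\Psi_{r-s}$. By \eqref{br}, \eqref{ros}, \eqref{qv}, Lemma \ref{cov} and \eqref{inc},
$$
\|G_t-G_r\|_{L^p}\lesssim Ax^{1/2}+\Lambda^nT^{5/8}
$$
for an absolute constant $n$. On the other hand, \eqref{G1} bounds the same norm by $\prec Ax^{3/4}$. Since $\min\{T^{-1/8},x^{3/4}\}\le T^{-1/12}x^{1/4}$, the two estimates give
\begin{equation}\label{kol}
\|G_t-G_r\|_{L^p}\lesssim A\,x^{1/4}.
\end{equation}
As $p>4$, Kolmogorov's criterion shows that $G_{T\cdot}/A$ is tight in $C([0,1])$.

\medskip\noindent{\bf Step 3.} We return to the tracer. On the event \eqref{good}, $|S-G|\le T^{18/25}$ at integer times, and $S$ varies by at most $K$ in unit time. Both quantities are $o(A)$. By Step 2, the largest oscillation of $G$ over a unit time interval is also $o(A)$ in probability. Hence $\sup_{t\le T}|S_t-G_t|/A\to0$ in probability, and $S_{T\cdot}/A$ has the same limit as $G_{T\cdot}/A$.

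Next, \eqref{G2} and \eqref{kol} give $\|S_t1_{\{\tau=T\}}\|_{L^p}\lesssim A$ for $t<T$, and by continuity for $t=T$. The event $\{\tau<T\}$ contributes $o(1)$, by Lemma \ref{wp} and H\"older's inequality. Since $p$ is arbitrary, all moments converge.

It remains to identify the constants. We have $X_t-ut=\eps S_t$, and by \eqref{u},
$$
\eps^2\beta^2=\frac{1+O(\eps)}{\rho u}.
$$
This gives (ii). In regime (i), $\eps^2A^2=\rho(1-\lambda)^2\eps^2T^{3/2}$ for small $\eps$. In regime (iii), $\eps^2A^2\sim uT/\rho\sim(1-\lambda)\eps T$. The two limits in \eqref{lim} now give (i) and (iii).
\end{proof}

\section{Appendix}

\begin{lemma}\label{wp}
Almost surely, \eqref{sys} has a unique global solution. For $T\ge1$ and every $p$, we have $\|\sup_{t\le T}|N_t|\|_{L^p}\le C_pT^3$.
\end{lemma}

\begin{proof}
Each particle has speed less than $2$. As long as $t$ and $|X_t|$ stay bounded, only finitely many particles can meet the tracer. So \eqref{sys} is locally a finite system of ordinary differential equations with smooth coefficients between flips. Let
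$$
Y:=\sup_{x\in\mR}\,(1+|x|)^{-1/2}\,\eta_0([x-a-2T,\,x+a+2T]).
$$
Summing the Poisson moments over integer $x$ gives $\|Y\|_{L^p}\le C_pT$ for $p>2$. For $t\le T$, at most $Y(1+|X_t|)^{1/2}$ particles lie within distance $a$ of the tracer. Hence $|\dot X_t|\le Y(1+|X_t|)^{1/2}$, and so $(1+|X_t|)^{1/2}\le1+YT$. Thus there is no explosion, and $|N_t|\le C+Y(1+YT)$.
\end{proof}

\begin{lemma}\label{ker}
The functions $\widehat R$ and $\widehat J$ are analytic off $(-\infty,0]$. We have $|R(t)|\lesssim1$ and $|J(t)|\lesssim\min\{\sqrt t,1\}$. For $t,r\le H$,
\begin{equation}\label{inc}
\Sigma(t,t)+\Sigma(r,r)-2\Sigma(t,r)\lesssim|t-r|\min\{\sqrt H,1\}.
\end{equation}
Moreover,
\begin{equation}\label{lim}
\begin{aligned}
\lim_{H\to0}\frac{\Sigma(Ht,Hr)}{H^{3/2}}&=\frac{8}{3\sqrt\pi\,(1+\lambda)}\cdot\frac{t^{3/2}+r^{3/2}-|t-r|^{3/2}}2,\\
\lim_{H\to\infty}\frac{\Sigma(Ht,Hr)}H&=2\,(t\wedge r).
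\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The function $\varkappa$ is analytic off $(-\infty,-1/4]$ and satisfies $\zeta=\varkappa(1+\varkappa)$. The polynomial $1+3\varkappa+(1+\lambda)\varkappa^2$ has two negative roots. Hence $\widehat R$ and $\widehat J$ have a simple pole of residue $1$ at $\zeta=0$, and all their other singularities lie in a half-line $(-\infty,-c]$. As $|\zeta|\to\infty$,
$$
\widehat R(\zeta)=\zeta^{-1}+O(|\zeta|^{-3/2}),\qquad\widehat J(\zeta)=(1+\lambda)^{-1}\zeta^{-3/2}+O(|\zeta|^{-2}).
$$
We may therefore invert them along any wedge that opens to the left and encloses $(-\infty,0]$. Placing its vertex at $1/t$ gives, as $t\to0$,
$$
R(t)=1+O(\sqrt t),\qquad J(t)=\frac{2\sqrt t}{\sqrt\pi\,(1+\lambda)}+O(t).
$$
Moving the vertex past the pole at $0$ gives $R(t),J(t)=1+O(e^{-ct})$ as $t\to\infty$. These asymptotics imply the bounds on $R$ and $J$. Inserted in \eqref{Sig}, they also give \eqref{lim}.

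The same argument, applied to $\zeta\widehat R(\zeta)-1$, gives $|R'(t)|\lesssim t^{-1/2}e^{-ct}$. Extend $R$ and $J$ by zero to negative times. Then $R$ has finite total variation, and the left-hand side of \eqref{inc} equals
$$
2\int_0^\infty\big(R(t-s)-R(r-s)\big)\big(J(t-s)-J(r-s)\big)\dif s\lesssim|t-r|\sup_{[0,H]}|J| .\qedhere
$$
\end{proof}

\end{document}
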